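\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Non-Holonomic Painlev\'e Metrics and a Characterization\\ of the Kerr--NUT--(A)dS Metrics by their Killing Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Painlev\'e metric carries commuting Killing tensors whose common eigenspaces are tangent to groups of coordinates. We allow these eigenspaces to be non-integrable, as they are for rotating black holes. When they are planes, with one additional line in odd dimension, and the eigenvalues are non-degenerate, we prove that the generalized Robertson conditions force the existence of commuting Killing vectors and the complete separation of variables. We then find, locally, all Einstein metrics of this kind in every dimension $n\geq4$ and every signature. They are the Kerr--NUT--(A)dS metrics, their K\"ahler and Sasaki analogues, and warped products of the even-dimensional ones with a line. No isometry, Killing--Yano tensor, complex structure or asymptotic condition is assumed. This extends the four-dimensional theorems of Carter and of Hauser and Malhiot to all dimensions. We also solve the generalized Robertson conditions for Painlev\'e metrics in the original sense.
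\end{abstract}

\noindent\emph{Key words:} Painlev\'e metrics; Killing tensors; Robertson conditions; Einstein metrics; Kerr--NUT--(A)dS metrics

\noindent\emph{Mathematics Subject Classification:} 53B21; 53C25; 70H20; 83C15

\section{Introduction and statement of results}

Painlev\'e metrics \cite{Pain,CR} are the block-diagonal counterparts of St\"ackel metrics: their Hamilton--Jacobi equation splits into one equation for each group of coordinates. Daud\'e, Kamran and Nicoleau \cite{DKN} showed that the Helmholtz equation splits as well under generalized Robertson conditions, and that these conditions amount to the vanishing of the Ricci tensor between different blocks. In \cite[Section~7]{DKN} they asked for Painlev\'e metrics satisfying these conditions, above all for vacuum metrics in four or more dimensions. They also asked for a non-orthogonal theory, with the Kerr metric as a model, and suggested that non-orthogonality should force the existence of commuting Killing vectors.

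Our goal is to treat these two questions together. We keep the Killing tensors of a Painlev\'e metric, but no longer require their eigenspaces to be integrable. The main result is the classification of the Einstein metrics whose Killing tensors have the same algebraic type as those of the rotating black holes. We do not consider the anisotropic Calder\'on problem, which was a further motivation for \cite{DKN}; its solution for arbitrary smooth metrics has been announced in \cite{OAI}.

Let us first recall what is known. In dimension four, Carter \cite{Car} obtained the Kerr metric with NUT charge and cosmological constant from a separability ansatz. Hauser and Malhiot \cite{HM1,HM2} replaced the ansatz by the existence of a Killing tensor with two non-constant double eigenvalues. In higher dimensions, the corresponding Einstein metrics are the Kerr--NUT--(A)dS metrics of Chen, L\"u and Pope \cite{CLP}, which include the Myers--Perry black holes with generic rotation parameters. They carry commuting Killing tensors with double eigenvalues \cite{KKPF}, all built from a single non-degenerate closed conformal Killing--Yano $2$-form, called the principal tensor.

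The local uniqueness theorems of Houri, Oota and Yasui \cite{HOY} and of Krtou\v s, Frolov and Kubiz\v n\'ak \cite{KFK} take the principal tensor as their hypothesis; see \cite{FKK,MK} for accounts of the subject. This is much more than the existence of the Killing tensors, as the metrics of \cite{HKWY} show. Kol\'a\v r and Krtou\v s \cite{KK} solved the Einstein equations within an even-dimensional version of Carter's ansatz, and found only the Kerr--NUT--(A)dS metrics and a family of K\"ahler--Einstein metrics. The latter are orthotoric in the sense of Apostolov, Calderbank and Gauduchon \cite{ACG}. For K\"ahler metrics, Kiyohara \cite{Ki} had earlier derived torus actions from Killing tensors with double eigenvalues. We shall start from the Killing tensors alone.

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n$, and let $H=g^{ij}p_ip_j$. An orthogonal decomposition $TM=\bigoplus_\alpha E_\alpha$ into $N\geq2$ non-degenerate distributions, called \emph{blocks}, induces a decomposition $H=\sum_\alpha H_\alpha$. We put $d_\alpha=\operatorname{rank}E_\alpha$.

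\begin{Definition}\label{defP}
A \emph{Painlev\'e structure} is such a decomposition together with a vector space $\cK$ of Poisson-commuting functions
\[
K=\sum_\alpha\rho_\alpha H_\alpha,\qquad \rho_\alpha\in C^\infty(M),
\]
which contains $H$, and for which $K\mapsto(\rho_\alpha(m))_\alpha$ is an isomorphism $\cK\to\mathbb R^N$ at every point $m$. It satisfies the \emph{generalized Robertson conditions} if
\begin{equation}\label{Rob}
\Ric(E_\alpha,E_\beta)=0\qquad\text{for all }\alpha\neq\beta.
\end{equation}
\end{Definition}

The elements of $\cK$ are Killing tensors with eigenvalues $\rho_\alpha$. Condition \eqref{Rob} says that they commute, as endomorphisms, with the Ricci tensor. It holds for every Einstein metric.

We say that a statement holds \emph{near generic points} if it holds in a neighbourhood of each point of a dense open set. Let $\cO_\alpha$ be the sheaf of functions which are constant along all blocks other than $E_\alpha$. Near generic points it contains a constant maximal number $l_\alpha\leq d_\alpha$ of independent functions, and we call $\tau_\alpha=d_\alpha-l_\alpha$ the \emph{twist} of $E_\alpha$. The Painlev\'e metrics of \cite{DKN} correspond to the structures whose twists all vanish (see Section~\ref{secKE}). The Kerr metric has two blocks, each of rank $2$ and twist $1$.

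\begin{Definition}\label{defK}
Let $n=2r+\eps$, with $r\geq2$ and $\eps\in\{0,1\}$. A Painlev\'e structure is of \emph{Kerr type} if its blocks are $r$ planes $E_1,\dots,E_r$ and, when $\eps=1$, a line $E_0$, and if on every open set:
\begin{enumerate}\itemsep=0pt
\item[(a)] whenever one of the eigenvalues $\rho_1,\dots,\rho_r$ of some $K\in\cK$ vanishes identically, all $r$ of them do;
\item[(b)] the projection onto a block of the gradient of an eigenvalue is not a nowhere vanishing null vector field.
\end{enumerate}
\end{Definition}

For even $n$, condition (a) says that only the multiples of $H$ have a constant eigenvalue. Condition (b) is automatic in Riemannian signature.

Our results are expressed through the following normal form. Take coordinates $x_1,\dots,x_r$, $t_0,\dots,t_{r-1}$ and, when $\eps=1$, one more coordinate $t$. Denote the conjugate momenta by $p_a$, $J_j$, $J$, let $U_a=\prod_{b\neq a}(x_a-x_b)$, and set
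\begin{equation}\label{NF}
H=\sum_{a=1}^r\frac1{U_a}\Bigg(q_aY_a\,p_a^2+\frac1{Y_a}\bigg(\sum_{j=0}^{r-1}x_a^jJ_j+\eps h_aJ\bigg)^2\Bigg)+\frac{\eps\kappa J^2}{\omega(x_1)\cdots\omega(x_r)}.
\end{equation}
Here $q_a\neq0$, $Y_a\neq0$ and $h_a$ are functions of $x_a$ alone, $\kappa\neq0$ is a constant, and $\omega(x)=1$ or $\omega(x)=x$. We take $\omega=1$ when $\eps=0$; in that case \eqref{NF} is the ansatz of \cite{KK}.

Our first result produces the Killing vectors.

\begin{Theorem}\label{thm1}
Let $g$ admit a Painlev\'e structure of Kerr type satisfying \eqref{Rob}. Then the following holds near generic points.
\begin{enumerate}\itemsep=0pt
\item[$1)$] Either $H$ has the form \eqref{NF}, or $n$ is odd and $g=\pm{\rm d}s^2+w(s)^2\hat g$, where the Hamiltonian of $\hat g$ has the form \eqref{NF} with $\eps=0$. In particular, $g$ has at least $r$ commuting Killing vectors and its Hamilton--Jacobi equation separates completely.
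\item[$2)$] If $r\geq3$, or if $g$ is Einstein, the coordinates can be chosen so that $q_a=q(x_a)$ for all $a$, where $(q,\omega)$ is one of the pairs $(x,1)$, $(\pm1,1)$, $(x,x)$.
\end{enumerate}
\end{Theorem}

For $\eps=0$ and $q=x$, the substitution $x_a=\pm y_a^2$ turns \eqref{NF} into the canonical metric with a principal tensor \cite{FKK}. For $q=1$ one obtains the orthotoric K\"ahler metrics \cite{ACG}, possibly indefinite, and for $q=-1$ their para-K\"ahler form. Thus, in even dimension $n\geq6$, the Robertson conditions alone produce a principal tensor or a (para-)K\"ahler structure.

Our main result is the following.

\begin{Theorem}\label{thm2}
Let $\Ric=\Lambda g$, and let $g$ admit a Painlev\'e structure of Kerr type. Near generic points, $g$ is given by \eqref{NF} with one of the sets of data {\rm(i)--(iv)}, or is as in {\rm(v)}. The quantities $b_a$, $c_j$, $\nu$ are real constants.
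\begin{enumerate}\itemsep=0pt
\item[\rm(i)] Kerr--NUT--(A)dS, $n=2r$: here $q=x$ and
\[
Y_a(x)=-\frac{4\Lambda}{2r-1}x^r+\sum_{j=0}^{r-1}c_jx^j+b_a|x|^{1/2}.
\]
\item[\rm(ii)] Orthotoric (para-)K\"ahler--Einstein, $n=2r$: here $q=\pm1$ and
\[
qY_a(x)=-\frac{2\Lambda}{r+1}x^{r+1}+\sum_{j=1}^{r}c_jx^j+b_a.
\]
\item[\rm(iii)] Kerr--NUT--(A)dS, $n=2r+1$: here $q=\omega=x$, $h_a(x)=\nu/x$ and
\[
Y_a(x)=-\frac{2\Lambda}{r}x^r+\sum_{j=1}^{r-1}c_jx^j+b_a+\frac{(-1)^r\nu^2}{\kappa x}.
\]
\item[\rm(iv)] Metrics of Sasaki type over {\rm(ii)}, $n=2r+1$: here $q=\pm1$, $\omega=1$, $h_a(x)=\nu x^r$, $2\Lambda=rq\nu^2/\kappa\neq0$ and
\[
qY_a(x)=-\frac{2\Lambda}{r}x^{r+1}+\sum_{j=1}^{r}c_jx^j+b_a.
\]
\item[\rm(v)] Warped products $\pm{\rm d}s^2+w(s)^2\hat g$, $n=2r+1$: here $\hat g$ is as in {\rm(i)} or {\rm(ii)} with Einstein constant $\hat\Lambda$, and
\[
\pm w''=-\frac{\Lambda}{2r}w,\qquad \hat\Lambda=(2r-1)\Big(\frac{\Lambda}{2r}w^2\pm w'^2\Big).
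\]
\end{enumerate}
Conversely, all these metrics are Einstein and admit a Painlev\'e structure of Kerr type.
\end{Theorem}

The metrics (ii) are never Lorentzian. Hence, \emph{in even dimension, a Lorentzian Einstein metric with Killing tensors of Kerr type is a Kerr--NUT--(A)dS metric near generic points}. The families in the list are known \cite{ACG,CLP,HHOY,KK}, and for $n=4$ the theorem is essentially contained in \cite{Car,HM1,HM2}. What is new is that the list is complete for all $n\geq5$.

Our last result concerns blocks of other ranks. An \emph{iterated warped product} is a metric obtained by finitely many applications of the three operations
\begin{equation}\label{ops}
\sum_jg_j,\qquad G+\sum_jf_jg_j,\qquad \sum_{a=1}^k\frac{U_a\,{\rm d}x_a^2}{X_a(x_a)}+\sum_j\Big(\prod_{a=1}^k(x_a-c_j)\Big)g_j
\end{equation}
to previously constructed metrics $g_j$ in disjoint sets of variables. In the second operation, $G$ is an arbitrary metric in one new block of variables, and the $f_j$ are non-vanishing functions of that block. In the third, $k\geq2$ and each $x_a$ is a new block. The family $(g_j)$ may be empty in these two operations; the third then gives a \emph{Levi-Civita metric}.

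\begin{Theorem}\label{thm3}\quad
\begin{enumerate}\itemsep=0pt
\item[$1)$] A Painlev\'e metric in the sense of \cite{DKN}, of any signature, satisfies \eqref{Rob} if and only if near generic points it is an iterated warped product with the same blocks. In particular, an Einstein Painlev\'e metric with a block of rank at least $2$ is a warped or direct product near generic points.
\item[$2)$] Suppose that a Painlev\'e structure satisfies \eqref{Rob} and {\rm(b)}, that all its twists are at most $1$, and that only the multiples of $H$ have an eigenvalue which is constant on an open set. Then either all blocks are lines and $g$ is a Levi-Civita metric near generic points, or all blocks are planes and the structure is of Kerr type.
\end{enumerate}
\end{Theorem}

Every warped product is a Painlev\'e metric \cite[Example~2.1]{DKN}. So part 1) shows that the non-St\"ackel vacuum metrics asked for in \cite{DKN} are just the vacuum warped products. Part 2) shows that, for twist at most $1$, the rank of the blocks is dictated by the Robertson conditions.

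The proofs rest on one observation. The Robertson conditions give a multiplicative relation between determinants of St\"ackel type. Once the entries are regarded as functions on algebraic varieties, these determinants have only simple zeros. Comparing orders of vanishing then shows that two mutually coupled blocks have total rank $2$ or $4$. In the second case the determinant of an adapted frame must be a Vandermonde determinant, and this yields the Killing vectors.

\section{Examples of Painlev\'e structures}\label{secEx}

Write $x_{ab}=x_a-x_b$ and $\partial_a=\partial/\partial x_a$. For a family $f=(f_a)$ of functions of one variable, put
\[
[f]=\sum_{a=1}^r\frac{f_a(x_a)}{U_a}.
\]
This is the coefficient of $x^{r-1}$ in the polynomial interpolating the values $f_a(x_a)$. Hence $[f]=0$ if and only if the $f_a$ are restrictions of one polynomial of degree at most $r-2$. Moreover $[x^{r-1}]=1$, $[x^r]=\sum x_a$ and $[1/x]=(-1)^{r-1}/\prod x_a$. Differentiation gives
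\begin{gather}
\partial_a[f]=\frac{f_a'}{U_a}-\sum_{b\neq a}\frac1{x_{ab}}\Big(\frac{f_a}{U_a}+\frac{f_b}{U_b}\Big),\qquad \sum_a\partial_a[f]=[f'],\label{dbr}\\
x_{ab}\,\partial_a\partial_b[f]=\partial_a[f]-\partial_b[f].\label{EPD}
\end{gather}

\begin{Example}\label{ex1}
Write \eqref{NF} as $\sum_aF_a/U_a+\eps[f]J^2$, where $f=\kappa x^{r-1}$ if $\omega=1$ and $f=(-1)^{r-1}\kappa/x$ if $\omega=x$. The separated equations
\[
F_a+\eps f(x_a)J^2=\sum_{j=0}^{r-1}x_a^jK_j,\qquad 1\leq a\leq r,
\]
define Poisson-commuting functions $K_j$, with $K_{r-1}=H$. Together with $\eps J^2$ they give a Painlev\'e structure. The block $E_a$ is the image of the tensor $F_a$, and $E_0$ is spanned by $\partial_t$. The eigenvalues depend only on the $x_a$ and satisfy $x_{ab}\partial_b\rho_a=\rho_b-\rho_a$, so the structure is of Kerr type. The same is true for the warped products of Theorem~\ref{thm1}, with $\cK$ spanned by $H$ and the functions $K_j$ of $\hat g$.
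\end{Example}

\begin{Example}\label{ex2}
The bound on the twist cannot be removed from Theorem~\ref{thm3}, even for Ricci-flat metrics. Let $\mathsf G$ be a compact semisimple Lie group, with the bi-invariant metric of Einstein constant $\dim\mathsf G-1$. Let $\mathbf J_1$, $\mathbf J_2$ be the vectors of momenta of a left-invariant orthonormal frame on the two factors of $\mathsf G\times\mathsf G$. For $0<x_2<1<x_1$, put
\[
F_a=4x_a(x_a-1)p_a^2+\frac{|(x_a-1)\mathbf J_1+x_a\mathbf J_2|^2}{x_a(x_a-1)},\qquad H=\frac{F_1-F_2}{x_{12}},\qquad K=\frac{x_2F_1-x_1F_2}{x_{12}}.
\]
The functions $|\mathbf J_1|^2$, $|\mathbf J_2|^2$, $\mathbf J_1\cdot\mathbf J_2$ commute, so $\{H,K\}=0$. The metric is the product of two Ricci-flat cones over $\mathsf G$, with squared radii $x_1x_2$ and $(x_1-1)(1-x_2)$. The eigenvalues $x_2$, $x_1$ of $K$ have multiplicity $\dim\mathsf G+1$.
\end{Example}

\section{Killing--Eisenhart and Levi-Civita conditions for non-integrable blocks}\label{secKE}

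In this section we extend the basic identities of \cite{CR,DKN} to all Painlev\'e structures. We identify symmetric contravariant tensors with polynomials in the momenta. We write ${\rm d}_\beta f$ for the restriction of ${\rm d}f$ to $E_\beta$, extended by zero on the other blocks. Since our statements concern generic points, we pass to smaller open sets whenever it is convenient.

\begin{Lemma}\label{lemS}
Locally there are a basis $K_1=H,K_2,\dots,K_N$ of $\cK$ and a non-singular matrix $S=(s_{\alpha i})$, whose row $S_\alpha$ has entries in $\cO_\alpha$, such that the functions $F_\alpha=\sum_is_{\alpha i}K_i$ satisfy
\begin{equation}\label{St}
H_\alpha=\varphi_\alpha F_\alpha,\qquad \varphi_\alpha=\frac{s^{\alpha1}}{\det S},\qquad \{F_\alpha,F_\beta\}=0.
\end{equation}
Here $s^{\alpha1}$ is the cofactor of $s_{\alpha1}$. If we put $\eta_{\alpha\beta}={\rm d}_\beta\log|\varphi_\alpha|$ for $\alpha\neq\beta$, the eigenvalues of every $K\in\cK$ satisfy
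\begin{equation}\label{KE}
{\rm d}_\alpha\rho_\alpha=0,\qquad {\rm d}_\beta\rho_\alpha=(\rho_\beta-\rho_\alpha)\eta_{\alpha\beta}.
\end{equation}
\end{Lemma}

\begin{proof}
The equation $\{K,H\}=0$ reads
\[
\sum_{\alpha,\beta}\{\rho_\alpha,H_\beta\}H_\alpha+\sum_{\alpha<\beta}(\rho_\alpha-\rho_\beta)\{H_\alpha,H_\beta\}=0.
\]
Each term of $\{H_\alpha,H_\beta\}$ has a factor in $E_\alpha$ and a factor in $E_\beta$. The component which is cubic in $E_\alpha$ therefore gives ${\rm d}_\alpha\rho_\alpha=0$. The component which is quadratic in $E_\alpha$ and linear in $E_\beta$ shows that $\{\rho_\alpha,H_\beta\}H_\alpha$ equals $\rho_\beta-\rho_\alpha$ times a tensor independent of $K$. Hence \eqref{KE} holds for some forms $\eta_{\alpha\beta}$ independent of $K$.

Write $H_\alpha=\sum_i\sigma_{\alpha i}K_i$. The matrix $\sigma$ is the inverse of the matrix of eigenvalues, so \eqref{KE} gives ${\rm d}_\beta\sigma_{\alpha i}=\sigma_{\alpha i}\eta_{\alpha\beta}$ for $\beta\neq\alpha$. Let $\varphi_\alpha$ be a non-vanishing entry in row $\alpha$ of $\sigma$, and put $s_{\alpha i}=\sigma_{\alpha i}/\varphi_\alpha$. Then $s_{\alpha i}\in\cO_\alpha$ and $\eta_{\alpha\beta}={\rm d}_\beta\log|\varphi_\alpha|$. From $\sum H_\alpha=K_1$ we get
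\begin{equation}\label{phiS}
\sum_\alpha\varphi_\alpha S_\alpha=(1,0,\dots,0),
\end{equation}
which is the formula for $\varphi_\alpha$. Finally, $\{F_\alpha,s_{\beta j}\}=0$ for $\alpha\neq\beta$, so
\[
\{F_\alpha,F_\beta\}=\sum_js_{\beta j}\{F_\alpha,K_j\}=\sum_{i,j}s_{\beta j}\{s_{\alpha i},K_j\}K_i=\sum_i\{s_{\alpha i},F_\beta\}K_i=0.\qedhere
\]
\end{proof}

For $u\in\cO_\alpha$, let $V_u=F_\alpha({\rm d}u,\cdot)$. This section of $E_\alpha$ is a constant multiple of $\{F_\alpha,u\}$. By the Jacobi identity, $V_u$ preserves $F_\beta$ and commutes with $V_v$ whenever $\beta\neq\alpha$ and $v\in\cO_\beta$. It also maps $\cO_\alpha$ to itself. Consequently, if all twists vanish, the sheaves $\cO_\alpha$ provide groups of coordinates such that $F_\alpha$ involves only the group $\alpha$. Then \eqref{St} is the form of \cite[Definition~1.1]{DKN}.

For the rest of this section and in Proposition~\ref{propC}, we fix two blocks $a\neq b$ and functions $u\in\cO_a$, $v\in\cO_b$, and we put
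\[
V=V_u,\qquad W=V_v,\qquad \lambda=\eta_{ab}(W),\qquad \mu=\eta_{ba}(V).
\]
Let $\delta$ denote the divergence with respect to the density ${\rm vol}_g/|\det S|$. Formula \eqref{RicVW} below extends those of \cite{Eis,BCR,DKN}.

\begin{Lemma}\label{lemRic}
For every block $\gamma$ we have
\begin{equation}\label{LC}
VW\varphi_\gamma=\lambda\,V\varphi_\gamma+\mu\,W\varphi_\gamma.
\end{equation}
Furthermore,
\begin{gather}
VW\log|\varphi_a|=-VW\log|\det S|=\lambda\mu,\label{Liou}\\
\Ric(V,W)=-\tfrac32\,V(\delta W).\label{RicVW}
\end{gather}
\end{Lemma}

\begin{proof}
Applying $V$ and $W$ to \eqref{phiS} gives $\sum(V\varphi_\gamma)S_\gamma=-\varphi_aVS_a$ and $\sum(W\varphi_\gamma)S_\gamma=-\varphi_bWS_b$. Applying $VW$ gives $\sum(VW\varphi_\gamma)S_\gamma=-\lambda\varphi_aVS_a-\mu\varphi_bWS_b$. This proves \eqref{LC}. The case $\gamma=a$, together with $Vs^{a1}=0$, gives \eqref{Liou}.

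Put $A=\cL_VH$ and $B=\cL_WH$. Since $A=\sum(V\varphi_\gamma)F_\gamma+\varphi_a\cL_VF_a$, equation \eqref{LC} gives $\cL_WA=\lambda A+\mu B$. We have $\tr_gA=-2\dv V$ and $W(\tr_gA)=\tr_g\cL_WA-\langle A,B\rangle$. Therefore
\[
\langle A,B\rangle=2W(\dv V)-2\lambda\dv V-2\mu\dv W.
\]
Next, $\nabla u=\varphi_aV$ and $\delta V=\dv V+V\log|\varphi_a|$. Thus $\Delta u=\varphi_a\delta V$ and, with indices raised,
\[
-2\nabla^2u=\varphi_a\big(A-V\otimes\nabla\log|\varphi_a|-\nabla\log|\varphi_a|\otimes V\big).
\]
Also $B({\rm d}u,\cdot)=\cL_W(\varphi_aV)=\lambda\varphi_aV$. The analogous formulas hold for $v$. Using \eqref{Liou}, we find
\begin{align*}
\frac{4\langle\nabla^2u,\nabla^2v\rangle}{\varphi_a\varphi_b}&=\langle A,B\rangle-2\lambda V\log|\varphi_a|-2\mu W\log|\varphi_b|+2\lambda\mu\\
&=2\big(W(\delta V)-\lambda\,\delta V-\mu\,\delta W\big).
\end{align*}
Since $[V,W]=0$, we have $W(\delta V)=V(\delta W)$, and so
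\[
\langle\nabla u,\nabla\Delta v\rangle+\langle\nabla v,\nabla\Delta u\rangle=\varphi_a\varphi_b\big(2V(\delta W)+\lambda\,\delta V+\mu\,\delta W\big).
\]
As $\langle\nabla u,\nabla v\rangle=0$, the polarized Bochner formula reads
\[
0=\langle\nabla^2u,\nabla^2v\rangle+\tfrac12\big(\langle\nabla u,\nabla\Delta v\rangle+\langle\nabla v,\nabla\Delta u\rangle\big)+\Ric(\nabla u,\nabla v),
\]
and \eqref{RicVW} follows.
\end{proof}

\section{The generalized Robertson conditions and the coupling of the blocks}\label{secRob}

Call a nowhere vanishing smooth function on a rectangle a \emph{binomial} if it has the form $D=A_1(\xi)B_1(\zeta)+A_2(\xi)B_2(\zeta)$. A non-vanishing determinant in which one row depends on $\xi$, another on $\zeta$, and the remaining rows are constant is a binomial. Indeed, it is a bilinear form of rank at most $2$ in the two variable rows. We put $\ell(D)=\partial_\xi\partial_\zeta\log|D|$.

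We use the following theorem of Rosenlicht \cite{Ros}. If $Z_1$, $Z_2$ are irreducible complex algebraic varieties, every invertible regular function on $Z_1\times Z_2$ is the product of an invertible regular function on $Z_1$ and one on $Z_2$.

\begin{Lemma}\label{lemB}
Let $D_0,\dots,D_p$ be binomials, let $m_1,\dots,m_p$ be positive integers, and let $k\geq\sum m_j$ be an integer. Suppose that $k\,\ell(D_0)=\sum_{j\geq1}m_j\ell(D_j)$. Then $\ell(D_j)=\ell(D_0)$ for every $j$. If $k>\sum m_j$, then $\ell(D_0)=0$.
\end{Lemma}

\begin{proof}
The second assertion follows from the first. By continuity, it suffices to prove the first on some subrectangle of any given rectangle. After shrinking, each $D_j$ is the product of a function of $\xi$, a function of $\zeta$ and a factor $C_j$, where either $C_j=1$ or $C_j=u_j(\xi)-v_j(\zeta)$ with $u_j'v_j'\neq0$. The hypothesis becomes
\begin{equation}\label{mult}
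C_0^k=f_1(\xi)f_2(\zeta)\prod_{j\geq1}C_j^{m_j},
\end{equation}
where $f_1$ and $f_2$ vanish nowhere.

Let $R_1$ be the complex algebra of functions of $\xi$ generated by the $u_j$, $f_1$ and $1/f_1$. The ideal of relations among these generators can only grow when the interval shrinks. By the Hilbert basis theorem we may assume that it no longer grows. An element of $R_1$ which vanishes on a subinterval is then zero, so $R_1$ is a domain. It is therefore the coordinate ring of an irreducible affine variety $Z_1$. Define $R_2$ and $Z_2$ in the same way from the $v_j$, $f_2$ and $1/f_2$. Since $R_1\otimes R_2$ embeds into the functions on the rectangle, \eqref{mult} holds on $Z_1\times Z_2$.

Replace $Z_1$ and $Z_2$ by smooth Zariski-open subsets on which the differentials of the non-constant functions $u_j$ and $v_j$ vanish nowhere. Along any irreducible hypersurface of $Z_1\times Z_2$, each $C_j$ now vanishes to an order $o_j\in\{0,1\}$. By \eqref{mult} we have $ko_0=\sum m_jo_j$. Since $k\geq\sum m_j$, this forces $o_j=o_0$ for all $j$. Hence $C_j/C_0$ is regular and invertible, and by Rosenlicht's theorem it is a product of rational functions on $Z_1$ and on $Z_2$. On a subrectangle where their numerators and denominators do not vanish, we get $\ell(C_j/C_0)=0$.
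\end{proof}

Fix a point $m$. We pull all tensors back to $m$ by the commuting flows $\exp(\xi V+\zeta W)$, and regard them as functions of $(\xi,\zeta)$. Then $F_a$ and $S_a$ depend only on $\xi$, $F_b$ and $S_b$ depend only on $\zeta$, and the other $F_\gamma$ and $S_\gamma$ are constant. Using a fixed basis of $T_mM$, put
\[
\Psi=\Big|\det\sum_\gamma F_\gamma\Big|^{1/2}.
\]

\begin{Proposition}\label{propC}
Suppose that \eqref{Rob} holds, that $l_a,l_b\geq1$ and that $\tau_a,\tau_b\leq1$. Then:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $VW\log|\varphi_\gamma|=0$ for all $\gamma\neq a,b$;
\item[$2)$] if $\lambda\mu\neq0$ at some point, then either $d_a=d_b=1$, or $d_a=d_b=2$ and $\tau_a=\tau_b=1$;
\item[$3)$] if $\tau_a=\tau_b=1$, then $\ell(\Psi)=\ell(\det S)=-\lambda\mu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $|\det H|=\Psi^2\prod|\varphi_\gamma|^{d_\gamma}$. The pull-back of $V(\delta W)$ is obtained by applying $\ell$ to the density $|\det H|^{-1/2}|\det S|^{-1}$. The cofactor $s^{a1}$ does not depend on $\xi$, and $s^{b1}$ does not depend on $\zeta$. So \eqref{Rob} and \eqref{RicVW} give
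\begin{equation}\label{count}
(n-2)\,\ell(\det S)=2\,\ell(\Psi)+\sum_{\gamma\neq a,b}d_\gamma\,\ell\big(s^{\gamma1}\big).
\end{equation}
The functions $\det S$ and $s^{\gamma1}$ are binomials.

Up to factors depending on one variable, $\Psi$ is the determinant of a basis made of a basis of $E_a(\xi)$, a basis of $E_b(\zeta)$ and constant bases of the other blocks. Let $L_a,L_b\subset T_m^*M$ be spanned by the differentials of the functions in $\cO_a$, $\cO_b$. Both flows preserve these sheaves, so $L_a$ and $L_b$ do not depend on $(\xi,\zeta)$. Choose the basis of $E_a(\xi)$ to consist of $l_a$ vectors dual to a fixed basis of $L_a$ and $\tau_a$ vectors annihilated by $L_a$. Do the same for $E_b(\zeta)$. Since $L_a$ and $L_b$ annihilate all blocks but their own, the determinant reduces to a determinant in their common kernel. There $\tau_a$ vectors depend on $\xi$, $\tau_b$ vectors depend on $\zeta$, and the others are constant. Thus $\Psi$ is a binomial, and $\ell(\Psi)=0$ unless $\tau_a=\tau_b=1$.

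If $\tau_a=\tau_b=1$, then $d_a,d_b\geq2$, and the coefficients on the right of \eqref{count} add up to $n+2-d_a-d_b\leq n-2$. Otherwise we omit the term in $\Psi$, and the coefficients add up to $n-d_a-d_b\leq n-2$. Lemma~\ref{lemB} applies in both cases. Together with \eqref{Liou} it gives 1) and 3), and it shows that the relevant inequality is an equality if $\lambda\mu\neq0$. This is 2).
\end{proof}

We now describe how the blocks are coupled, under the hypotheses of Theorem~\ref{thm1} or of Theorem~\ref{thm3}, always assuming \eqref{Rob}. The function $\varphi_\alpha$ depends only on the entries of $S$. So at each point $\eta_{\alpha\beta}$ equals ${\rm d}v$ for some $v\in\cO_\beta$, and $\eta_{\alpha\beta}(V_v)\neq0$ if this covector is not null. We may therefore assume that each $\eta_{\alpha\beta}$ either vanishes identically or is nowhere zero on some $V_v$. This uses (b), except when all twists vanish, in which case the $V_v$ span $E_\beta$.

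We write $\alpha\to\beta$ if $\eta_{\alpha\beta}\neq0$. In that case $l_\beta\geq1$, and hence $\tau_\beta\leq1$ under our hypotheses. For distinct $a$, $b$, $\gamma$, equation \eqref{LC} and Proposition~\ref{propC} give
\begin{equation}\label{star}
\eta_{\gamma a}(V)\,\eta_{\gamma b}(W)=\eta_{\gamma a}(V)\,\eta_{ab}(W)+\eta_{ba}(V)\,\eta_{\gamma b}(W).
\end{equation}
If no arrow ends at $a$, or none ends at $b$, all terms vanish and \eqref{star} is trivial. Two consequences will be used.
\begin{enumerate}\itemsep=0pt
\item[(A)] If $\gamma\to a\to b$ and $\gamma\neq b$, then $\gamma\to b$. This is immediate from \eqref{star}.
\item[(B)] Let $R$ consist of $a$ and of all $\beta$ with $a\to\beta$. Near any point there is $K\in\cK$ with $\rho_\alpha\equiv0$ for $\alpha\in R$ and $\rho_\alpha\neq0$ for $\alpha\notin R$. Indeed, no arrow leaves $R$ by (A). So the equations \eqref{KE} with $\alpha\in R$ form a closed homogeneous linear system, and it is enough to prescribe the eigenvalues at one point.
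\end{enumerate}

The next lemma integrates \eqref{star} for mutually coupled blocks. It is a form of a classical computation of Eisenhart \cite{Eis}; see also \cite{RM}.

\begin{Lemma}\label{lemX}
Let $n_{ab}(\xi_a,\xi_b)$, $1\leq a\neq b\leq k$, be nowhere vanishing functions such that, for distinct indices,
\[
\frac{\partial n_{ab}}{\partial\xi_a}=n_{ab}n_{ba},\qquad n_{ca}n_{cb}=n_{ca}n_{ab}+n_{ba}n_{cb}.
\]
Then locally there are coordinates $x_a(\xi_a)$ with $n_{ab}=x_b'/x_{ab}$. If functions $n_a(\xi_a)$ satisfy $n_an_b=n_an_{ab}+n_{ba}n_b$ and one of them vanishes nowhere, then $n_a=x_a'/(c-x_a)$ for all $a$, with one constant $c$.
\end{Lemma}

\begin{proof}
By the first hypothesis, the system ${\rm d}x_1=x_{21}n_{21}{\rm d}\xi_1$, ${\rm d}x_2=x_{12}n_{12}{\rm d}\xi_2$ is completely integrable. Take a solution with $x_1\neq x_2$. For $c\geq3$ the second hypothesis gives $n_{12}/n_{c2}+n_{21}/n_{c1}=1$, that is,
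\[
x_1+x_1'/n_{c1}=x_2+x_2'/n_{c2}.
\]
The common value depends only on $\xi_c$; call it $x_c$. Then $n_{c1}=x_1'/x_{c1}$, and the first hypothesis gives $n_{1c}=x_c'/x_{1c}$. For $b,c\neq1$, the relation $n_{1b}/n_{cb}+n_{b1}/n_{c1}=1$ gives $n_{cb}=x_b'/x_{cb}$.

In the last assertion, the relation shows that no $n_b$ vanishes. It then says that $x_a+x_a'/n_a=x_b+x_b'/n_b$, so both sides are constant.
\end{proof}

\section{The Ricci tensor of the normal form}\label{secRicci}

For the metric \eqref{NF}, put
\begin{gather*}
e_a=\sum_jx_a^j\partial_{t_j}+\eps h_a\partial_t,\qquad e_0=\partial_t,\qquad \pi_a=\frac1{U_aY_a},\qquad \pi_0=\frac{\kappa}{\prod_a\omega(x_a)},\\
o_a=\frac{\omega'(x_a)}{\omega(x_a)},\qquad k_a=\frac{q_a'+q_ao_a}2,\qquad \Phi=[h],\qquad \Theta_a=\frac{\eps q_a\Phi_a^2}{\pi_0}.
\end{gather*}
Subscripts on $\Phi$ denote derivatives. Capital indices run over $1,\dots,r$, and also over $0$ when $\eps=1$. The frame $(\partial_a,e_A)$ is orthogonal, and $g(e_A,e_A)=1/\pi_A$. We write
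\[
R_a=\frac{\Ric(\partial_a,\partial_a)}{g(\partial_a,\partial_a)},\qquad \hat R_A=\frac{\Ric(e_A,e_A)}{g(e_A,e_A)},\qquad T_{AB}=2\pi_A\pi_B\Ric(e_A,e_B)\quad(A\neq B).
\]
For $\eps=0$ the Ricci tensor was computed in \cite{KK}.

\begin{Proposition}\label{propR}
The components $\Ric(\partial_a,e_B)$ and $\Ric(\partial_a,\partial_b)$, $a\neq b$, vanish, and
\begin{gather}
U_aU_bT_{ab}=\frac{k_a-k_b}{x_{ab}}+\sum_{c\neq a,b}\Big(\frac{q_a}{x_{ab}x_{ac}}+\frac{q_b}{x_{ba}x_{bc}}+\frac{q_c}{x_{ca}x_{cb}}\Big),\label{Tab}\\
2\hat R_a=-\partial_a[qY'+kY]+\frac{k_a'Y_a+q_a'Y_a'}{U_a}-\sum_{b\neq a}\frac{q_a-q_b}{x_{ab}^2}\Big(\frac{Y_a}{U_a}+\frac{Y_b}{U_b}\Big)-\Theta_a,\label{Rhat}\\
2(R_a-\hat R_a)=\frac{Y_a}{U_a}\bigg(\frac{q_a''}2-k_a'-\sum_{b\neq a}\Big(\frac{q_a'}{x_{ab}}-\frac{q_a-q_b}{x_{ab}^2}\Big)\bigg).\label{Rdiff}
\end{gather}
When $\eps=1$, we also have
\begin{gather}
U_aT_{a0}=q_a\Phi_{aa}+(k_a+q_ao_a)\Phi_a+\sum_{b\neq a}\frac{q_a\Phi_a-q_b\Phi_b}{x_{ab}},\label{Ta0}\\
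2\hat R_0=-[qYo'+(qY'+kY)o]+\sum_a\Theta_a.\label{R0}
\end{gather}
\end{Proposition}

\begin{proof}
The metric is the sum of $\bar g=\sum{\rm d}x_a^2/Q_a$, where $Q_a=q_aY_a/U_a$, and of the inverse of $P=\sum\pi_Ae_A\otimes e_A$. Up to constants, $\varrho=|\det P|^{-1/2}$ equals $\prod|Y_a\omega(x_a)|^{1/2}$, and the volume density equals $\prod_{a<b}|x_{ab}|\prod_a|\omega(x_a)/q_a|^{1/2}$. By Example~\ref{ex1}, $\det S$ is the Vandermonde determinant up to functions of one variable. So \eqref{RicVW} gives $\Ric(\partial_a,\partial_b)=0$. Reversing the signs of all the Killing coordinates is an isometry, so $\Ric(\partial_a,e_B)=0$.

Put $M_c=(\partial_cP)P^{-1}$, $y_c=Y_c'/Y_c$ and $m_c=y_c+k_c/q_c$. The standard formulas for reduction along commuting Killing vectors give
\begin{equation}\label{red}
2\Ric^\sharp=\sum_cQ_c(\partial_c+m_c)M_c,\qquad R_a=\bar R_a-Q_a\bar\nabla^2\log\varrho\,(\partial_a,\partial_a)-\tfrac14Q_a\tr M_a^2,
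\end{equation}
where $\Ric^\sharp$ is the Ricci endomorphism of the span of the $e_A$, and bars refer to $\bar g$.

Lagrange interpolation gives $\partial_ae_a=\sum_B\beta_{Ba}e_B$, with
\[
\beta_{aa}=\sum_{b\neq a}\frac1{x_{ab}},\qquad \beta_{ba}=\frac{U_a}{x_{ab}U_b},\qquad \beta_{0a}=U_a\Phi_a.
\]
In the frame $(e_A)$, the non-zero entries of $M_c$ are, for $B\neq c$,
\[
(M_c)_{cc}=\beta_{cc}-y_c,\quad (M_c)_{BB}=\partial_c\log|\pi_B|,\quad (M_c)_{Bc}=\beta_{Bc},\quad (M_c)_{cB}=\pi_c\beta_{Bc}/\pi_B.
\]
In this frame $\partial_c$ acts on matrices as $\partial_c+\operatorname{ad}\Gamma_c$, where the only non-zero entries of $\Gamma_c$ are $(\Gamma_c)_{Ac}=\beta_{Ac}$. The off-diagonal entries of the first formula in \eqref{red} therefore give
\[
T_{AB}=\theta_{AB}+\theta_{BA}+\sum_{c\neq A,B}\frac{q_c\beta_{Ac}\beta_{Bc}}{U_c^2},\qquad \theta_{aB}=\frac{\pi_B}{U_a^2}(q_a\partial_a+k_a)\frac{\beta_{Ba}}{\pi_B},\qquad \theta_{0B}=0.
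\]
Substituting the values of the $\beta_{Ba}$ yields \eqref{Tab} and \eqref{Ta0}. The diagonal entries are
\begin{gather*}
2\hat R_a=Q_a(\partial_a+m_a)(\beta_{aa}-y_a)+\sum_{b\neq a}\bigg(Q_b(\partial_b+m_b)\frac1{x_{ab}}+\frac{q_bQ_a}{q_ax_{ab}^2}-\frac{q_aQ_b}{q_bx_{ab}^2}\bigg)-\Theta_a,\\
2\hat R_0=-\sum_cQ_c(\partial_c+m_c)o_c+\sum_c\Theta_c.
\end{gather*}
The second is \eqref{R0}. The first becomes \eqref{Rhat} once \eqref{dbr} is applied to $f=qYm=qY'+kY$.

For the diagonal metric $\bar g$ we have $\partial_bQ_a=Q_a/x_{ab}$. The sectional curvature of the plane $(\partial_a,\partial_b)$ is then $-\frac14\partial_a\partial_b[qY]$. Hence the three terms in the second formula of \eqref{red} are given by
\begin{gather*}
4\bar R_a=\partial_a^2[qY]-\partial_a[(qY)'],\\
4Q_a\bar\nabla^2\log\varrho\,(\partial_a,\partial_a)=Q_a(y_a'+o_a')+\partial_a[qY(y+o)],\\
Q_a\tr M_a^2=Q_a\Big((\beta_{aa}-y_a)^2+o_a^2+\sum_{b\neq a}\frac1{x_{ab}^2}\Big)+2\sum_{b\neq a}\frac{q_aQ_b}{q_bx_{ab}^2}+2\Theta_a.
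\end{gather*}
Using $o'+o^2=0$ and $\partial_a^2[qY]=\partial_a^2Q_a+2\sum_{b\neq a}Q_b/x_{ab}^2$, we obtain
\[
2R_a=-\partial_a[qY'+kY]+\frac{q_a'Y_a'+\frac12q_a''Y_a-q_a'Y_a\beta_{aa}}{U_a}-\sum_{b\neq a}\frac{(q_a-q_b)Y_b}{x_{ab}^2U_b}-\Theta_a.
\]
Subtracting \eqref{Rhat} gives \eqref{Rdiff}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm1}}

In this subsection $a$, $b$, $c$ label planes. By (B) and condition (a), we have $a\to b$ for all $a\neq b$. Proposition~\ref{propC} then gives $l_a=\tau_a=1$, so $\cO_a$ consists of the functions of one function $\xi_a$. The differential ${\rm d}\xi_a$ is proportional to $\eta_{ba}$ and hence is not null. Since $F_a({\rm d}\xi_a,{\rm d}\xi_a)\in\cO_a$, we can choose $\xi_a$ so that this function equals $\pm1$. The fields $V_a=\pm V_{\xi_a}$ commute and satisfy $V_a\xi_b=\delta_{ab}$.

\medskip\noindent\emph{Step 1: the line $E_0$.}
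Suppose that $\eps=1$ and that $a\to0$ for some $a$. By (A) this holds for all $a$. We have $l_0=1$, and part 2) of Proposition~\ref{propC} excludes the arrows $0\to a$. Thus $\varphi_0\in\cO_0$. Choose $s\in\cO_0$ with $H({\rm d}s,{\rm d}s)=\pm1$, and let $V_0$ be the field $V_u$, $u\in\cO_0$, with $V_0s=1$. It preserves all the $F_a$.

By \eqref{star}, the function $V_0\log|\varphi_a|$ of $s,\xi_1,\dots,\xi_r$ does not depend on the index $a$. By part 1) of Proposition~\ref{propC} it is then annihilated by every $V_b$, so it is a function of $s$. Hence $g=\pm{\rm d}s^2+w(s)^2\hat g$.

By \eqref{KE}, the eigenvalue $\rho_0$ of every $K$ is constant. The elements with $\rho_0=0$ restrict to a level set of $s$. Along it, \eqref{KE} has the solution $\rho_1=\dots=\rho_r=1$, so these restrictions include the Hamiltonian of $\hat g$. They form a Painlev\'e structure for $\hat g$, which is of Kerr type because no $\eta_{ab}$ is zero or null. Finally, $\Ric(\hat g)$ differs from the restriction of $\Ric(g)$ by a multiple of $\hat g$. So $\hat g$ satisfies \eqref{Rob}, and is Einstein if $g$ is. This case is thereby reduced to the even-dimensional one.

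From now on, if $\eps=1$, we assume that no arrow ends at $0$. By \eqref{KE} all eigenvalues are then constant along $E_0$, so the row $S_0$ is constant. Thus $F_0\in\cK$, and $F_0=\pm e_0^2$ for a Killing vector $e_0$. If $\eps=0$ we put $e_0=0$.

\medskip\noindent\emph{Step 2: the functions $\varphi_\alpha$.}
They depend only on $\xi_1,\dots,\xi_r$. By Proposition~\ref{propC}, $n_{ab}=V_b\log|\varphi_a|$ depends only on $(\xi_a,\xi_b)$, and $n_a=V_a\log|\varphi_0|$ depends only on $\xi_a$. The hypotheses of Lemma~\ref{lemX} are \eqref{Liou} and \eqref{star}. We obtain coordinates $x_a(\xi_a)$, ranging over intervals $I_a$, such that $\varphi_aU_a$ is a function of $x_a$. After a common translation of the $x_a$, the function $\varphi_0$ is a constant multiple of $1/\prod\omega(x_a)$, with $\omega=1$ or $\omega=x$.

\medskip\noindent\emph{Step 3: the Vandermonde determinant.}
The flows of the $V_a$ identify $M$ locally with $I_1\times\dots\times I_r\times Z$, where $Z$ is connected and has dimension $r+\eps$. Write $F_a=\pm V_a^2\pm v_a^2$, where $v_a$ is tangent to $Z$. The commutation relations of Section~\ref{secKE} show that $e_0$ is a vector field on $Z$, that $v_a=v_a(x_a)$ is a family of vector fields on $Z$ depending only on $x_a$, and that
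\begin{equation}\label{comm}
[v_a(x_a),v_b(x_b)]=0\quad(a\neq b),\qquad [v_a(x_a),e_0]=0.
\end{equation}

Fix $z\in Z$, and regard the $v_a$ as curves in the $r$-dimensional space $T=T_zZ/\mathbb Re_0$. By part 3) of Proposition~\ref{propC},
\[
\partial_a\partial_b\log|\det(v_1,\dots,v_r)|=\frac1{x_{ab}^2}=\partial_a\partial_b\log|x_{ab}|.
\]
We can therefore multiply each $v_a$ by a function of $x_a$ to obtain curves $\tilde v_a$ in $T$ with
\begin{equation}\label{Van}
\det\big(\tilde v_1(x_1),\dots,\tilde v_r(x_r)\big)=\prod_{a<b}x_{ab}.
\end{equation}
We claim that there is a basis $w_0,\dots,w_{r-1}$ of $T$ such that
\begin{equation}\label{Ver}
v_a(x)\ \text{ is proportional to }\ \sum_jx^jw_j\qquad\text{for every }a.
\end{equation}
In the language of \cite{Pu}, the curves come from a Veronese factorization structure.

To prove the claim, fix $a$ and consider the covectors $\bigwedge_{b\neq a}\tilde v_b(x_b)$. Their values on $\tilde v_a(x)$ are non-zero multiples of $\prod_{b\neq a}(x-x_b)$, and these span all polynomials of degree less than $r$. So the covectors span $T^*$, and $\tilde v_a$ is a polynomial of degree $r-1$ whose coefficients form a basis of $T$. In particular, \eqref{Van} extends to all real values of the variables. Suppose that $\tilde v_a(x)$ and $\tilde v_b(x)$ were independent for some $x$. Since every curve $\tilde v_c$ spans $T$, we could choose the remaining $x_c$ one after another so as to complete them to a basis. This contradicts \eqref{Van} with $x_a=x_b=x$, and proves \eqref{Ver}.

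\medskip\noindent\emph{Step 4: the Killing vectors.}
Let $\fg_a$ be the real span of $e_0$ and of the vector fields $v_a(x)$, $x\in I_a$, on $Z$. By \eqref{Ver}, it spans $T_zZ$ at every point. A vector field which commutes with $\fg_a$ is thus determined by its value at one point, so the centralizer of $\fg_a$ has dimension at most $\dim Z$. By \eqref{comm}, this centralizer equals $\fg_b$ for every $b\neq a$, and evaluation $\fg_b\to T_zZ$ is an isomorphism.

We claim that all the $\fg_a$ coincide. If $r\geq3$, then $\fg_a$ and $\fg_b$ both equal the centralizer of a third space $\fg_c$, and the claim follows.

Let $r=2$, and fix $z_0\in Z$. For $j=0,1$, choose $A_j\in\fg_1$ and $B_j\in\fg_2$ which have the same value at $z_0$, representing $w_j$. Then $v_1(x_1)$ and $v_2(x_2)$ are multiples, by functions of $x_1$ and of $x_2$, of
\[
e_1=A_0+x_1A_1+h_1(x_1)e_0,\qquad e_2=B_0+x_2B_1+h_2(x_2)e_0.
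\]
Applying \eqref{Ver} at the other points of $Z$, we get $B_j=fA_j+f_je_0$ for functions $f$, $f_0$, $f_1$ on $Z$. The relations $[A_j,B_j]=[e_0,B_j]=0$ give $A_jf=e_0f=0$, so $f=1$. This proves the claim when $\eps=0$.

When $\eps=1$, the same relations give $A_jf_j=e_0f_j=0$. The relations $[A_0,B_1]=[A_1,B_0]=0$ give
\[
[A_0,A_1]=(A_1f_0)e_0=-(A_0f_1)e_0.
\]
So $A_0$, $A_1$ project to coordinate fields $\partial_{t_0}$, $\partial_{t_1}$ on the local quotient by $e_0$. With the origin at $z_0$, we have $f_0=Ct_1$ and $f_1=-Ct_0$ for a constant $C$.

It remains to show that $C=0$. Let $\mathcal F$ be the curvature of the connection $E_1\oplus E_2$. By the Kaluza--Klein formula, the conditions $\Ric(E_0,E_a)=0$ say that $|g(e_0,e_0)|^{3/2}\mathcal F$ is divergence-free for the quotient metric. This metric and $g(e_0,e_0)$ do not depend on $t_0$, $t_1$. Since $[\partial_1,\partial_2]=[\partial_1,e_2]=0$, the $x_1$-component of the divergence is a non-zero multiple of $e_1\big(\mathcal F(\partial_1,e_1)\big)$. Up to sign, $\mathcal F(\partial_1,e_1)$ is the $e_0$-component of $[\partial_1,e_1]=A_1+h_1'e_0$ in the frame $(e_0,e_1,e_2)$, namely
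\[
h_1'-\frac{h_1-h_2}{x_{12}}+\frac{C(t_1-x_2t_0)}{x_{12}}.
\]
Its derivative along $e_1$ is $C$. Hence $C=0$, and the claim is proved.

By \eqref{comm}, the common space $\fg_a$ is abelian. Apply \eqref{Ver} at one point, and choose coordinates on $Z$ such that $\partial_t=e_0$ and the $\partial_{t_j}$ are elements of $\fg_a$ representing the $w_j$. Then $v_a$ is the product of a function of $x_a$ and of $\sum_jx_a^j\partial_{t_j}+\eps h_a(x_a)\partial_t$. Together with Step~2, this gives \eqref{NF} and proves part 1).

\medskip\noindent\emph{Step 5: the functions $q_a$.}
For $\eps=0$ this step is due to \cite{KK}. By \eqref{Rob} we have $T_{ab}=0$. We first show that the $q_a$ are restrictions of one polynomial $q$ of degree at most $2$.

Let $r\geq3$, and fix $c\neq a,b$. Only the term with index $c$ in \eqref{Tab} involves $x_c$, so that term is independent of $x_c$. It is a second divided difference. Therefore $q_c$ is a polynomial of degree at most $2$ which takes the values $q_a(x_a)$ at $x_a$ and $q_b(x_b)$ at $x_b$.

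Let $r=2$ and let $g$ be Einstein. Then \eqref{Tab} shows that $k_1=k_2$ is constant. The vanishing of \eqref{Rdiff} gives $q_2=q_1+q_1'x_{21}+\frac12q_1''x_{21}^2$, with the same conclusion.

Let $\sigma$ be the coefficient of $x^2$ in $q$. If $\omega=1$, the vanishing of \eqref{Tab} reads $(r-1)\sigma=0$. If $\omega=x$, it reads $(2r-1)\sigma=q(0)/(x_ax_b)$, so $\sigma=q(0)=0$. A substitution $x=\alpha\tilde x+\beta$, with $\beta=0$ if $\omega=x$, preserves the form \eqref{NF} after a linear change of the $t_j$, and it multiplies $q$ by $\alpha^{-2r}$. We can thus arrange that $q=x$ or $q=\pm1$. This completes the proof of Theorem~\ref{thm1}.

\subsection{Proof of Theorem~\ref{thm2}}

For the warped products in Theorem~\ref{thm1}, the Einstein equations say that $\hat g$ is Einstein and that $w$ satisfies the equations in (v); see \cite[Section~9.J]{Bes}. It remains to treat \eqref{NF} with $(q,\omega)=(x,1)$, $(\pm1,1)$ or $(x,x)$. The corresponding $k_a$ is the constant $k=\frac12$, $0$ or $1$.

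In these cases \eqref{Tab} and \eqref{Rdiff} vanish. By \eqref{dbr}, the second and third terms of \eqref{Rhat} add up to $q'\partial_a[Y]$. Therefore $g$ is Einstein if and only if
\begin{equation}\label{E}
\partial_a\big[qY'+(k-q')Y\big]=-2\Lambda-\Theta_a,\qquad 1\leq a\leq r,
\end{equation}
and, when $\eps=1$, also $T_{a0}=0$ and $\hat R_0=\Lambda$. We shall use the following consequence of Section~\ref{secEx}: for a constant $C$, the equations $\partial_a[f]=C$ hold for all $a$ if and only if the $f_a$ are restrictions of one polynomial $Cx^r+\cdots$ of degree at most $r$.

If $\eps=0$, then $\Theta_a=0$. So \eqref{E} says that $xY_a'-\frac12Y_a$, when $q=x$, or $qY_a'$, when $q=\pm1$, is a polynomial $-2\Lambda x^r+\cdots$ independent of $a$. Integration gives (i) and (ii).

Let $\eps=1$. By \eqref{E} and \eqref{EPD},
\begin{equation}\label{int}
x_{ab}\,\partial_b\Theta_a=\Theta_a-\Theta_b,\qquad x_{ab}\Phi_{ab}=\Phi_a-\Phi_b.
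\end{equation}
Substituting the second identity into the first gives an algebraic equation for $\Phi_a$ and $\Phi_b$, which we solve in each case. Note that adding a constant to $\Phi$ amounts to adding one polynomial of degree less than $r$ to all the $h_a$. Such a polynomial is removed by a linear change of the Killing coordinates.

\medskip\noindent\emph{The case $\omega=1$.} The equation is
\[
q_a\Phi_a^2-2q_a\Phi_a\Phi_b+q_b\Phi_b^2=0.
\]
If $q=x$, exchanging $a$ and $b$ and subtracting gives $\Phi_a\Phi_b=0$, and then $\Phi_a=\Phi_b=0$. We may take $h_a=0$, so $g$ is a direct product and falls under (v).

If $q=\pm1$, we get $\Phi_a=\Phi_b$. Then $\Phi_{ab}=0$ by \eqref{int}, so all the $\Phi_a$ equal one constant $\nu$, and we may take $h_a=\nu x_a^r$. Now $T_{a0}=0$ holds by \eqref{Ta0}, and \eqref{R0} gives $2\Lambda=rq\nu^2/\kappa$. Thus $\Theta_a=2\Lambda/r$, and \eqref{E} gives $qY_a'=-2\Lambda\frac{r+1}rx^r+\cdots$. This is (iv) if $\nu\neq0$, and a direct product if $\nu=0$.

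\medskip\noindent\emph{The case $q=\omega=x$.} Here $\kappa\Theta_a=x_a\Phi_a^2\prod_cx_c$, and the equation is
\[
(x_a\Phi_a-x_b\Phi_b)^2=0.
\]
By \eqref{int}, the common value $\Xi$ of the $x_a\Phi_a$ satisfies $\partial_b\Xi=-\Xi/x_b$ for all $b$. So, up to an additive constant, $\Phi$ is a constant multiple of $1/\prod x_c$, and we may take $h_a=\nu/x_a$. Then $T_{a0}=0$ by \eqref{Ta0}, and
\[
\Theta_a=C\,\partial_a[1/x],\qquad C=(-1)^r\nu^2/\kappa.
\]
Equation \eqref{E} says that $xY_a'+C/x$ is a polynomial $-2\Lambda x^r+\cdots$ independent of $a$. By \eqref{R0} and \eqref{dbr}, the equation $\hat R_0=\Lambda$ reads $[Y'+C/x^2]=-2\Lambda$. It says that this polynomial has no constant term. Integration gives (iii).

In each case we have solved all the Einstein equations, so the metrics listed are Einstein. They admit a structure of Kerr type by Example~\ref{ex1}. This completes the proof of Theorem~\ref{thm2}.

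\subsection{Proof of Theorem~\ref{thm3}}

Let $g=\sum\varphi_\alpha^{-1}G_\alpha$ be a Painlev\'e metric satisfying \eqref{Rob}, where $G_\alpha$ is a metric in the group of variables $\alpha$. The fields $V_u$ span the blocks, so \eqref{star} holds for all $V\in E_a$ and $W\in E_b$. Likewise, Proposition~\ref{propC} and \eqref{Liou} give, for distinct $a$, $b$, $\gamma$,
\begin{equation}\label{hol}
{\rm d}_a\eta_{\gamma b}=0,\qquad {\rm d}_a\eta_{ab}=\eta_{ba}\otimes\eta_{ab},\qquad a\to b\to a\ \Longrightarrow\ d_a=d_b=1.
\end{equation}
We show, by induction on the number of blocks, that every block-diagonal metric satisfying \eqref{star} and \eqref{hol} is an iterated warped product. For blocks of rank one, the first condition in \eqref{hol} is the hypothesis of diagonal curvature made in \cite{Eis,RM}, and the induction parallels the classification given there.

If the graph of arrows is disconnected, then $g$ is a direct sum. Suppose that it is connected. By (A), the arrows define a preorder. By \eqref{star}, if $\gamma\to a$ and $\gamma\to b$ with $a\neq b$, then $a\to b$ or $b\to a$. So each block lies below a unique maximal equivalence class, and blocks joined by an arrow lie below the same one. There is thus a single maximal class $R$, and $\gamma\to a$ for all $\gamma\notin R$ and $a\in R$. The functions $\varphi_a$, $a\in R$, depend only on the variables of $R$.

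Let $\mathcal J$ be a connected component of the graph with $R$ removed, and let $a\in R$. If $\gamma\to b$ within $\mathcal J$, then \eqref{star} and $\eta_{ab}=0$ give $\eta_{\gamma a}=\eta_{ba}$. So $\eta_{\gamma a}$ is the same for all $\gamma\in\mathcal J$. By \eqref{hol}, it depends only on the variables of the block $a$. Hence
\[
g=\sum_{a\in R}\varphi_a^{-1}G_a+\sum_{\mathcal J}f_{\mathcal J}\,g_{\mathcal J},
\]
where $f_{\mathcal J}$ depends only on the variables of $R$, and $g_{\mathcal J}$ only on those of $\mathcal J$. Each $g_{\mathcal J}$ inherits \eqref{star} and \eqref{hol}. If $R$ is a single block, this is the second operation in \eqref{ops}. Otherwise $R$ consists of lines, and Lemma~\ref{lemX} shows that it is the third.

If some block has rank at least $2$, then $g$ is not a Levi-Civita metric in these variables. As $N\geq2$, the last operation then involves at least one $g_j$, so $g$ is a warped or direct product.

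Conversely, for an iterated warped product the conditions \eqref{hol} can be read off from \eqref{ops}. Together with \eqref{Liou} and \eqref{RicVW}, they give
\[
\Ric(V,W)=\tfrac34(d_a+d_b-2)\lambda\mu=0.
\]
So \eqref{Rob} holds on a dense set, and hence everywhere. This proves part 1).

Under the hypotheses of part 2), property (B) gives $a\to b$ for all $a\neq b$. By Proposition~\ref{propC}, the blocks are all lines or all planes. In the second case the structure is of Kerr type by definition. In the first case all twists vanish and all blocks belong to $R$, so $g$ is a Levi-Civita metric. This completes the proof of Theorem~\ref{thm3}.

\section{Perspectives and open problems}

Our results are local, and they concern Killing tensors which are simultaneously diagonalizable. They leave the following questions open.
\begin{itemize}\itemsep=0pt
\item Can the Einstein metrics be classified when some twist exceeds $1$? Example~\ref{ex2} shows that further metrics occur. The function $\Psi$ need not be a binomial in that case, so Lemma~\ref{lemB} does not apply.
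\item What happens when condition (a) or (b) fails, or when $E_0$ has higher rank? The answer should include the black holes with equal rotation parameters.
\item Which Einstein metrics are conformal to a metric of Kerr type? In dimension four they include the accelerating black holes of Pleba\'nski and Demia\'nski. This would be the non-orthogonal counterpart of the conformal deformations studied in \cite{DKN}.
\item The Killing tensors of a general non-orthogonal separable metric need not commute as endomorphisms. Theorem~\ref{thm2} does not cover such metrics, and it would be of interest to determine the Einstein metrics among them.
\end{itemize}

\end{document}
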